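# SMOOTH CONGRUENCES OF BITANGENTS AND FLEXES

Claude

*Autonomous unpublished manuscript*

A general line of a congruence in $\mathbb P^3$ has two foci. When these sweep out a surface, the line touches that surface at both of them. Most congruences are therefore components of the family of bitangents to a surface, or of its family of flexes if the two foci coincide. The surface is usually very singular, even when the congruence is smooth.

Arrondo, Bertolini and Turrini [1] asked when the whole family of bitangents, or of flexes, is smooth. They answered this for smooth surfaces. The flexes never form a smooth congruence, and the bitangents do so exactly for a quartic without lines, a case already studied by Welters [14]. For arbitrary surfaces they conjectured that the first statement persists (Conjecture 5.9) and that the second acquires three more cases (Conjectures 5.8 and 5.10). The later papers [5], [9] and [10] treat surfaces with at most isolated singularities, and we have not found these conjectures settled anywhere.

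We solve both problems for every irreducible surface, with no assumption on its singularities. The conjectured list for bitangents misses exactly one family.

**Theorem A.** *Let $\Sigma\subset\mathbb P^3$ be an irreducible surface. Its congruence of bitangents is nonempty and smooth if and only if $\Sigma$ is one of the following:*

1. *a smooth quartic containing no line, or its dual; the bidegrees are $(12,28)$ and $(28,12)$;*
2. *the developable dual to a twisted cubic or to a smooth elliptic quartic; the bidegrees are $(3,1)$ and $(6,2)$;*
3. *the octic enveloped by the quadrics*
$$x_0^2+q(x_1,x_2,x_3)+\sum_{i=1}^3\frac{x_i^2}{t-t_i}=0,$$
*where $q$ is a quadratic form and $\prod(t-t_i)^2\cdot\det\big(q+\operatorname{diag}(1/(t-t_i))\big)$ has six distinct roots. The congruence is then a conic bundle of bidegree $(6,6)$ over a curve of genus two.*

**Theorem B.** *Up to projectivity, a smooth congruence which is not a plane, and whose lines all have a double focus, is one of the following:*

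1. *the quartic scroll of lines tangent to a quadric cone along a smooth conic;*
2. *one of the two components of the congruence of flexes of $x_1x_2x_3=x_0^3$, each a Del Pezzo sextic of bidegree $(3,3)$.*

*In particular, no irreducible surface has a nonempty smooth congruence of flexes, and only this cubic has a congruence of flexes with a smooth component.*

Thus the first sentence of Conjecture 5.9 is true. Its second sentence refers to Goldstein's classification [6]. Read as saying that no smooth congruence consists of flexes of its focal surface, it fails only for that cubic. Congruences with a fundamental curve, such as the scroll, are classified in [2], and Del Pezzo sextics appear among the congruences of [3]. We have not found the octics in the literature.

Section §0 fixes the notation, and §1 proves Theorem B by a residue computation. Sections §2 and §3 contain the global and the local study of the bitangents to a non-ruled surface. Section §4 solves the resulting numerical conditions. The octics are treated in §5 and ruled surfaces in §6.

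## §0. Notations and definitions.

We work over $\mathbb C$. As in [1], $G=G(1,3)\subset\mathbb P^5$ has universal bundles $Q$ and $S$, planes $\alpha(x)$ and $\beta(\Pi)$, and pencils $\Omega(x,\Pi)$. For a smooth congruence $X$ of bidegree $(a,b)$, with hyperplane class $H$ and canonical class $K$, put
$$d=a+b,\qquad E=a^2+b^2-d,\qquad M=K+H,\qquad A=K+3H.$$

**Definition:** Take the closure of the set of lines not contained in $\Sigma$ and tangent to it at two distinct smooth points. The *congruence of bitangents* $\operatorname{Bit}(\Sigma)$ is the reduced union of its two-dimensional components other than planes. The *congruence of flexes* is defined likewise.

Two congruences which are not planes always meet. So a smooth congruence of bitangents or flexes is irreducible.

The determinant is a quadratic form on $T_LG=\operatorname{Hom}(L,\mathbb C^4/L)$. Its null directions are the flags $\lambda=(x,\Pi)$ with $x\in L\subset\Pi$. The hyperplane $\lambda^\perp$ consists of the maps sending $x$ into $\Pi$, and $\lambda$ is *focal* if $T_LX\subset\lambda^\perp$. The foci and the focal planes are the roots of two sections
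$$\varphi\in H^0(\operatorname{Sym}^2Q\otimes M),\qquad \psi\in H^0(\operatorname{Sym}^2S\otimes M),$$
which have no common zero. The *rank* of $L$ is that of the determinant on $T_LX$.

- In rank two there are two focal flags $(x_1,\Pi_1)$ and $(x_2,\Pi_2)$. The null directions are $(x_1,\Pi_2)$ and $(x_2,\Pi_1)$; this crossing is observed in [1, §1]. Along the first, $x_1$ stays on $L$ and $\Pi_1$ leaves $L$ to first order. Along the second the opposite happens. So $L\mapsto(x_1,\Pi_1)$ is an immersion, and $L$ is not asymptotic at $x_1$.
- In rank one the null direction is the only focal flag.
- In rank zero, $L$ is an *$\alpha$-point*, with tangent plane $\alpha(x)$, $\psi_L=0$ and double focus $x$, or dually a *$\beta$-point*.

Let $D_\alpha$ and $D_\beta$ be the divisorial parts of the zeros of $\psi$ and $\varphi$. They are disjoint. Put $D=D_\alpha+D_\beta$. We write lines as $y=f+hx$, $z=g+kx$.

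**Lemma 0.1.** *If $X$ is not a plane, $D_\alpha$ is reduced. Each component consists of the tangent lines to the curve traced by its focus. At a general point, the osculating plane of that curve is not a limit of focal planes. These curves have total degree $\delta=\frac12A\cdot D_\alpha$.*

*Proof:* The tangent direction of a component lies in $\alpha(x)$, so $x$ moves along $L$. It is not constant, because the Gauss map of $X$ is finite [15].

Take $(h,k)$ as coordinates on $X$. The $\alpha$-points are those where $J=\partial(f,g)/\partial(h,k)$ equals $-x\cdot\mathrm{Id}$. The form $\psi$ is the traceless part of $J$, and the focal planes correspond to its eigenvectors. If $\partial_h$ is tangent to the component, then $\partial_kg_h=\partial_hg_k=-\partial_hx\ne0$. So $\psi$ vanishes simply, and $\partial_h$, which corresponds to the osculating plane, is not an eigenvector of its leading term. Finally, $\varphi$ is a nowhere vanishing square along $D_\alpha$, which gives the degree. ∎

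The dual statement holds for $D_\beta$. We put $\delta^*=\frac12A\cdot D_\beta$ and $\Delta=\delta+\delta^*$.

The class of $X\subset\mathbb P^5$ is $\mathrm{cl}=c_2(X)+2KH+3d$. The double point formula in $G$ reads
$$A^2=E+\mathrm{cl}.\tag{0.2}$$
By the Bogomolov–Miyaoka–Yau inequality and the classification of surfaces, $K^2\le3c_2$, or else $X$ is ruled and $K^2\le2c_2$. Equivalently,
$$E\le2\,\mathrm{cl}\qquad\text{or}\qquad E\le\mathrm{cl}+2AH-3d.\tag{0.3}$$
We also use adjunction theory [12]. The divisor $M$ is nef unless $X$ is a plane, a Veronese surface or a scroll. If $M$ is nef and $M^2=0$, then $X$ is a Del Pezzo surface or a conic bundle.

## §1. Congruences with a double focus.

**Proposition 1.1.** *If $X$ is smooth, is not a plane, and has rank at most one everywhere, then*
$$c_2(X)=\tfrac12M^2+d,\qquad A\cdot(2M+D)=0.$$

*Proof:* Up to the equations of $D_\beta$ and $D_\alpha$, the forms $\varphi$ and $\psi$ are squares of sections $\sigma$ of $Q\otimes B_1$ and $\tau$ of $S\otimes B_2$. These have isolated zeros, and $2B_1=M-D_\beta$, $2B_2=M-D_\alpha$.

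The null direction $v=\sigma\otimes\tau$ defines a foliation, with canonical class $K_{\mathcal F}=M-D/2$ and normal class $N_{\mathcal F}=H-D/2$. Counting its zeros gives
$$c_2(T_X\otimes K_{\mathcal F})=c_2(Q\otimes B_1)+c_2(S\otimes B_2).$$
Since $D_\alpha D_\beta=0$, this is the first formula.

For the second we compare, at each zero of $v$, the Milnor number $\mu_p$ and the Baum–Bott index $BB_p$. They are the Grothendieck residues of $\det Dv$ and of $\vartheta^2$, where $\vartheta=\operatorname{div}v$. Their sums are $c_2(X)+K_{\mathcal F}N_{\mathcal F}$ and $N_{\mathcal F}^2$, respectively [4].

At a $\beta$-point, $(f,h)$ are coordinates on $X$, and
$$df\,dk-dg\,dh=u\,(v^2df-v^1dh)^2,$$
where $u$ is an equation of $D_\beta$. Eliminating $g$ and $k$ gives the Saint-Venant compatibility equation $\sum\partial_i\partial_j(uv^iv^j)=0$. Put $t=v(u)$ and $w=2\vartheta\,du+dt+\sum u_i\,dv^i$. The equation becomes
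$$w(v)=-2u\,\big(\vartheta^2-\det Dv+v(\vartheta)\big).$$
If $u$ is a unit, then $BB_p=\mu_p$.

Otherwise, $t$ is not identically zero on any branch of $D_\beta$, by Lemma 0.1. Write $w=w_1df+w_2dh$. Apply the reciprocity law for iterated residues to $w_2\,df\wedge dh/(uv^1)$. It identifies the Grothendieck residue of $w(v)/u$ with the residue on $D_\beta$ of $(w_1/v^2)\,df\wedge dh/du$, and this last form is $-w/t$. Hence, at every point of $D_\beta$,
$$2(BB_p-\mu_p)=\operatorname{Res}_p\frac{w|_{D_\beta}}t=\operatorname{Res}_p\Big(2\frac{dt}t-\frac{\sum v^i\,du_i}{t}\Big),$$
both sides being zero where $v\ne0$.

On the normalization of $D_\beta$, write $(u_f,u_h)=\xi\cdot(\epsilon^2,-\epsilon^1)$, where $\epsilon$ is a nonvanishing tangent vector. Let $e\in L$ be the kernel of $\epsilon$, and let $\Pi$ be the plane of the $\beta$-point. Then
$$\frac{\sum v^i\,du_i}{t}=\frac{d\xi}\xi+\frac{\det(v,d\epsilon)}{\det(v,\epsilon)}.$$
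The derivative of $e$ lies in $L$. Projecting it from the focus gives a meromorphic connection on $e^*\mathcal O(-1)$, and the last term is its connection form. The residues of that term therefore add up to $\deg e$.

The vector $\epsilon$ spans $\operatorname{Hom}(L/e,\Pi/L)$, and $\deg\Pi=\frac12AD_\beta$. So
$$\deg\xi=D_\beta^2+KD_\beta+2HD_\beta-\deg e-\tfrac12AD_\beta,\qquad \deg t=(K_{\mathcal F}+D_\beta)D_\beta.$$
The sum of the residues is $2\deg t-\deg\xi-\deg e=\frac32MD_\beta$. Adding the dual computation, we get $-KN_{\mathcal F}-c_2(X)=\frac34MD$. By the first formula, this says $A(2M+D)=0$. ∎

**Example 1.2:** The torus $t_1t_2t_3=1$ acts on the cubic $x_1x_2x_3=x_0^3$. The flexes at $(1:1:1:1)$ are the lines $(1:1+s:1+\omega s:1+\omega^2s)$, where $\omega$ is either primitive cube root of unity. Their Plücker coordinates are nonzero and have weights $t_i^{\pm1}$. So each orbit closure is the smooth toric surface of the hexagon, of bidegree $(3,3)$ by (0.2). The two orbits differ, since the two lines meet the coordinate planes with different cross-ratios.

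*Proof of Theorem B:* Suppose first that $M$ is not nef. The formula for $c_2$ excludes the Veronese surface. For a scroll of genus $p$ it gives $d=4(1-p)$. So $X$ is a rational quartic scroll, of bidegree $(2,2)$ by (0.2).

Its pencils $\Omega(x,\Pi)$ satisfy $dx\in\Pi$, and they have no line in common. Hence $x$ traces a smooth conic and $\Pi$ envelops a quadric cone through it. Conversely, this congruence is the join of two conics in disjoint planes, so it is smooth.

If $M$ is nef, Proposition 1.1 gives $M\equiv0$, $D=0$ and $c_2=d=K^2=6$. So $X$ is a projection of the toric sextic $(1:t_i:t_i^{-1})\subset\mathbb P^6$. The foliation is given by a global vector field, so the quadratic form on $T_X$ is invariant under the torus.

The quadrics containing the sextic are spanned by the three binomials $X_iY_i-W^2$ of weight zero and by six binomials of distinct nonzero weights. The latter induce nonzero forms on $T_X$. Hence $G$ pulls back to $\sum a_i(X_iY_i-W^2)$, which induces $-\sum a_i(dt_i/t_i)^2$.

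This form has rank one, so $a_1a_2+a_2a_3+a_3a_1=0$. The quadric is singular and has rank at least four, so $a_1+a_2+a_3=0$. Thus $(a_i)$ is proportional to $(1,\omega,\omega^2)$. This determines $X$ up to an automorphism of $G$. The cubic is self-dual, so $X$ is as in Example 1.2.

Finally, a component of a congruence of flexes has rank at most one, and its focus sweeps out the surface. So it is not the scroll, and the last assertions follow from Example 1.2. ∎

## §2. Bitangents to a non-ruled surface: global study.

From here to the end of §4, $\Sigma$ is not ruled and $X=\operatorname{Bit}(\Sigma)$ is nonempty. Every statement has a dual, which we use freely.

Let $\Lambda$ be the normalization of the conormal variety of $\Sigma$, and let $\eta,\eta^*$ be its two hyperplane classes. Put
$$n=\eta^2,\qquad n^*=\eta^{*2},\qquad\mu=\eta\eta^*,\qquad\nu=n+n^*.$$
Thus $n$ is the degree, $n^*$ the class, and $\mu$ the class of a plane section. We have $n,n^*\ge4$, and $nn^*\le\mu^2$ by the Hodge index theorem.

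Let $Y\to\Lambda$ be the $\mathbb P^1$-bundle of pairs $(\lambda,L)$ with $L\in\Omega(\lambda)$. Let $R\subset Y$ be the closure of the set of pairs with $L$ a general bitangent and $\lambda$ one of its two contact flags.

**Definition:** A plane is a *trope* if its fibre in $\Lambda$ contains a curve. Dually, a point may be a *cotrope*. The finitely many lines contained in $\Sigma$ or in $\Sigma^*$ are *special*.

**Lemma 2.1.** *Let $(x,\Pi)$ and $(x',\Pi')$ be different flags, coming from points of $\Lambda$, whose pencils share a non-special line $L$. Then $x=x'$ is a cotrope, or $\Pi=\Pi'$ is a trope, or $L\in X$ and the two points are limits of the two contact flags of a bitangent.*

*Proof:* A component of $Y\times_GY$ through the given point has dimension at least two, and it is quasi-finite over $G$ there. The tangent space of $Y$ maps into $\lambda^\perp$. In particular, a general tangent line has only one flag. So the component maps onto a surface for which both flags are focal.

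If this surface is a plane, we are in one of the first two cases. Otherwise it has rank two generically. Both flags then move in two dimensions, and the surface consists of bitangents. ∎

Let $Z\subset\Lambda\times\Lambda$ be defined by the two equations $x\in\Pi'$ and $x'\in\Pi$. It parametrizes the pairs of pencils which meet. The surface $R$ maps birationally onto a union of its components. We use subscripts $1,2$ for the two factors.

**Lemma 2.2.**

*(a) Every component of $R$ dominates $\Lambda$, and $R\to\Lambda$ has degree $m=\mu-6$.*

*(b) On $R$ we have $\eta_1\eta_2^*\le\mu(\nu-6)$.*

*(c) Let $\lambda,\lambda'$ be general points of curves $\gamma,\gamma'\subset\Lambda$, with $(\lambda,\lambda')\in Z$. Suppose that the planes of $\gamma'$ do not all contain $x(\gamma)$. Then the length at $\lambda'$ of the fibre of $Z$ over $\lambda$ is the number of points of $R$ tending to $(\lambda,\lambda')$, plus six if $\lambda=\lambda'$.*

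*Proof:* A general bitangent has rank two, which gives the first assertion. At such a line, $Y\to G$ is an immersion at both flags, with different tangent hyperplanes. So $Z$ is generically reduced along $R$.

By Lemma 2.1, the fibre of $Z$ over a general $\lambda$ consists of $\lambda$ and $m$ points of $R$. Its total length is $\eta\eta^*$. If $\Sigma$ is $z=F_2+F_3+\cdots$ at $\lambda$, the two equations are $F_2+F_3+\cdots$ and $F_2+2F_3+\cdots$. The forms $F_2$ and $F_3$ are coprime, by the Monge–Salmon–Cayley theorem [11]. So the length at $\lambda$ is six, which proves (a).

It follows that $Z$ is a complete intersection of classes $\eta_1+\eta_2^*$ and $\eta_2+\eta_1^*$. Its components are the diagonal, those of $R$, and products of two curves. Intersecting with $\eta_1\eta_2^*$ gives (b). In (c) no product passes through the point, so $Z$ is finite and flat over $\Lambda$ there. ∎

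From now on $X$ is smooth.

**Proposition 2.3.** *The divisor $M$ is nef, and:*

*(a) $AH=2b+mn+HD_\beta=2a+mn^*+HD_\alpha$, with $HD_\alpha\le\delta$ and $HD_\beta\le\delta^*$;*

*(b) $\mathrm{cl}=m\mu+\Delta$ and $E\le\Delta+\mu(\nu-6)$;*

*(c) $a\ge2m$, with equality if and only if $n=4$.*

*Proof:* Blow up $X$ so that the zeros of $\psi$ and $\varphi$ become disjoint divisors $D'_\alpha$ and $D'_\beta$. Let $\tilde R$ be a smooth model of $R$ over this blow-up, on which both flags are defined. Factoring $\varphi$ and $\psi$ gives
$$\eta_1+\eta_2=A-D'_\beta,\qquad\eta_1^*+\eta_2^*=A-D'_\alpha.$$
Computing $c_2(Q)$ on $\tilde R$ gives $\eta_1(H-\eta_1)=2b$. This and its dual are the equalities in (a).

Multiplying the two displayed classes gives $A^2-2\Delta=m\mu+\eta_1\eta_2^*$. The null direction $(x_1,\Pi_2)$ is a subbundle of the pull-back of $T_X$, of class $\xi=2H-\eta_1-\eta_2^*$. So $2c_2(X)=-\xi(K+\xi)$, which expands to $\mathrm{cl}=A^2-\Delta-\eta_1\eta_2^*$. Now (b) follows from (0.2) and Lemma 2.2.

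The congruence $X$ is not a scroll, since the vertex of a pencil is a focus. It is not a Veronese surface, since $\mathrm{cl}\ge7$. So $M$ is nef, and $MD_\alpha\ge0$ says $HD_\alpha\le\delta$.

Through a general point of $\Sigma$, each of the $m$ bitangents touching there counts twice. Other lines of $X$ pass through it exactly when a general bitangent has residual intersections with $\Sigma$. Indeed, these cannot all lie on a curve, as they would then be foci. This proves (c). ∎

## §3. Bitangents to a non-ruled surface: local study.

Let $\Gamma$ be a general plane section of $\Sigma$. A branch of a plane curve has *type* $(e,e')$ if it has multiplicity $e$ and contact $e+e'$ with its tangent.

A curve $\gamma\subset\Lambda$ along which $x$ moves gives a sheet of $\Sigma$. This sheet is described by a Puiseux series in the distance from $x(\gamma)$. If the series has a fractional exponent less than two, all transversal planes cut branches of one type, with $e'<e$. Otherwise a general plane gives $e'=e$, unless $\Pi$ is constant along $\gamma$. A trope is *simple* if the numbers $e'$ of the branches of $\Gamma$ on it add up to one.

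For each flag of a reduced plane curve $B$, let $(e,e')$ be the sum of the types of the branches with that point and tangent. Put $\Theta(e,e')=\frac12(e'-e)(e+e'-3)$ and
$$I(B)=\sum_{\text{flags}}\Theta(e,e')+\sum_{\text{same line}}e'_1e'_2-\sum_{\text{same point}}e_1e_2,$$
where the last two sums run over unordered pairs of different flags. For $x\in\Gamma$, put $N_x=\sum e_1e_2-\sum\Theta(e,e')$, summing over the flags at $x$. The next lemma is a form of the Plücker formulas; compare [13].

**Lemma 3.1.**

*(a) $I(\Gamma)=\theta(n)$, where $\theta(n)=\frac12(\mu-n)(\mu+n-9)$.*

*(b) Let $L\not\subset\Sigma$, and let $x\in L$ not be a cotrope. Let $B_0$ be the germ formed by the branches at $x$, tangent to $L$, of the section by a general plane through $L$. Its deformation $B_t$ in a nearby general plane satisfies $I(B_t)=I(B_0)$.*

*Proof:* Write $\bar\delta$ for the delta invariant and $p$ for the slope. Differentiation lowers by one the order of contact of two Puiseux series. So, at a flag, $\bar\delta(B)$ exceeds by $\binom e2$ the delta invariant of the curve traced by $(x,p)$. For the dual curve the excess is $\binom{e'}2$. Hence
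$$I(B)=\bar\delta(B^*)-\bar\delta(B)-\sum(e'-e).$$
The genus formula and $\sum(e'-e)=3(\mu-n)$ give (a).

In (b) the plane is not a limit of tangent planes at $x$. So $B_t$ and $B_t^*$ are covers, of constant degrees, of discs with coordinates $x$ and $p$. The numbers of zeros of their discriminants are constant. They are $2\bar\delta(B_t)+\sum(e_i-1)$ and $2\bar\delta(B_t^*)+\sum(e_i'-1)$, summed over the branches. The difference of the two sums is also constant, being the winding number of $dp/dx$ along the boundary. ∎

**Lemma 3.2.** *Let $C\subset X$ be a curve along which the two foci coincide in a moving point $x$, and let $L\in C$ be general.*

*(a) If $C\subset D_\alpha$, then at its points on $x(C)$ the curve $\Gamma$ has two tangent lines or $N_x\ge1$. In particular, $\delta$ is at most the number of singular points of $\Gamma$.*

*(b) Suppose that $C\subset D_\beta$, or that $L$ has rank one and $C$ is not null. If a single sheet passes through the focal flag, it has type $(1,1)$ or $(2,2)$, and its contact with $L$ is $4$ or $5$ respectively.*

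*(c) If $L$ has rank one, $C$ is not contained in a $\beta$-plane.*

*Proof:* We apply Lemma 3.1(b). The curve $B_t$ has at least one bitangent of $X$. It has exactly one unless $L$ is an $\alpha$-point, because a general $\beta$-plane through $L$ is then transversal to $X$.

(a) Suppose that all the sheets have the same tangent plane. By Lemma 0.1, $L$ is tangent to $x(C)$ and this plane is not the osculating one. So $B_0$ has type $(e,e)$ and $I(B_0)=0$. As $B_t$ has two points on $x(C)$, we get $2N_x\ge1$.

(b) Here $L$ is transversal to $x(C)$ and the tangent plane varies. If $B_0$ has type $(e,e')$ and the general section has type $(e,e_0')$, then $\Theta(e,e')=1+\Theta(e,e'_0)$. That is, $(e'-e_0')(e'+e_0'-3)=2$, so $e'=3$ and $e_0'\le2$. Since the type changes, $e_0'=e$.

(c) Otherwise $C$ consists of the tangents to the plane curve $x(C)$, and its plane is a trope. By Lemma 2.1, all the sheets along $x(C)$ have this tangent plane. If their total type is $(e,c)$, then $B_0$ has type $(e,e+2c)$. Hence $\Theta(e,e+2c)=1+c^2+2\Theta(e,c)$. This says $e(e+2c-3)=1$, which is impossible. ∎

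**Lemma 3.3.** *Let $\Pi$ be a non-simple trope. Every curve in $X\cap\beta(\Pi)$ is a pencil. Let $\gamma\subset\Lambda$ be a curve over $\Pi$. Each of the $m$ lines over a general point of $\gamma$ either is the line $x(\gamma)$, which is then a $\beta$-point, or lies on a pencil of rank two. In the second case:*

- *$\gamma$ has $e'=1$, and the pencil accounts for only one of the $m$ lines;*
- *a general line of the pencil meets the contact curve of $\Pi$ only at its moving focus and at the vertex.*

*Proof:* Let $L$ be a general point of a curve in $\beta(\Pi)$. It is not a $\beta$-point, since the Gauss map is finite. It is not an $\alpha$-point: $L$ meets the contact curve, so Lemma 2.1 would make $\Pi$ a limit of focal planes, against Lemma 0.1. If $L$ has rank one, the curve is a pencil by Lemma 3.2(c), and the focal flag is constant.

If $L$ has rank two, say $\Pi_1=\Pi$. By §0, $x_1$ moves transversally to $L$ on a sheet with $e'=1$. The trope is not simple, so there is another point $(x',\Pi)$ of $\Lambda$ with $x'\in L$. Lemma 2.1, applied to it and $(x_2,\Pi_2)$, shows that $x'=x_2$ is a cotrope. So the curve is the pencil with vertex $x_2$.

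Finally, if the line over a point of $\gamma$ does not move, it has a moving focus. It is then a $\beta$-point. ∎

Let $\ell=\{y=z=0\}$ be a $\beta$-point with plane $\Pi=\{z=0\}$, in otherwise general coordinates. Then $g,k$ are functions of $f,h$. Let $r\ge2$ be the smaller of their orders, and let $g_r,k_r$ be their parts of degree $r$. We call $\ell$ *radial* if $hg_r=fk_r$.

For general $x$, regard $F=g+xk$ as a function of $y=f+xh$ and $h$. The curve $F_h=0$ has multiplicity $r-1$. It is the union of $D_\beta$ and of the curve of lines with a focus in the plane $x=\text{const}$. Each branch of the latter covers a branch of $\Gamma$, by $(y,z)=(y,F)$, with slope $F_y$. Fix one of these branches of $\Gamma$, and let $j$ be the total degree over it.

**Lemma 3.4.**

*(a) Either a single smooth branch, tangent to $y=0$, covers it; then $\ell$ is radial, $je'=r-1$, and there is no other tangent branch. Or the covering branches are transversal to $y=0$; then $e'\ge(r-1)e$ and $2j\le r$.*

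*(b) Suppose that $m\ge2$ and $\Pi$ is not simple. Let $r'$ be $r$ minus the number of pencils of $X\cap\beta(\Pi)$ through $\ell$. Then $b\ge\sum rr'$, summing over the $\beta$-points with plane $\Pi$. If $r\ge3$, then $r'\ge(r-1)/2$, and $r'\ge(r+1)/2$ in the radial case.*

*Proof:* (a) A tangent branch exists for general $x$ only if $y$ divides the leading form $F_r$. This means that $\ell$ is radial, and $F_r=y\phi(f,h)$. The tangent cone $y\phi_h$ then contains $y$ once, and $F_y$ has order $r-1$ on the corresponding branch. The leading exponent $1+e'/e$ of its image is less than $r$.

On a transversal branch $F=O(y^r)$, so the exponent is at least $r$. Such branches give $j$ double roots of $F-z$ with $h=O(y)$. There are at most $r$ roots of that size.

(b) The section $(g,k)$ of $Q|_X$ vanishes on a divisor $C$, which is reduced since the Gauss map is finite. The residual section has order $r'$ at $\ell$, so
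$$b-(H-C)C=c_2(Q(-C))\ge\sum r'^2.$$
On each component of $C$, the residual section spans a line subbundle of $Q$, whose quotient has nonnegative degree. Hence $(H-C)C\ge\sum(r-r')r'$, and the first assertion follows.

For the second, it suffices to show that each pencil through $\ell$ gives a multiple root of $hg_r-fk_r$, or of $\phi$ in the radial case. Suppose that the pencil $f=0$, with vertex $x=0$, gives a simple root. For $h=1$ we have
$$F_r/y^r=f\,u(f,x)/(f+x)^s,\qquad u(0,0)\ne0,\quad s\in\{r,r-1\}.$$
The moving critical points of this function are the directions of transversal branches. A critical value $\zeta(x)$ gives the sheet $z=\zeta(x)y^r+\cdots$.

Near $f=0$ there is just one critical point, $f\sim x/(s-1)$, and it is simple. Its value tends to infinity as $x\to0$, while the other critical values stay bounded. So its sheet has $j=1$ and $e'\ge2$. But Lemma 3.3 gives $j=m\ge2$ for such a sheet. ∎

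**Proposition 3.5.** *If $m\ge3$, all tropes are simple, and $b=\theta(n)+\sum N_x\ge\theta(n)+\delta$.*

*Proof:* On a pencil of rank two in $X$, let $d_1$ be the degree of the curve traced by the moving focus. Let $d_2$ be the degree of the curve traced by the moving focal plane.

Suppose $d_1\ge2$. By Lemma 3.3 the plane $\Pi$ of the pencil contains $m$ such pencils, whose vertices have multiplicity $d_1-1$ on the first curve. Hence $d_1=2$. Our pencil meets the others in at least two $\beta$-points, where its moving plane equals $\Pi$. So $d_2\ge3$, against the dual of what we have just proved.

Thus $d_1=d_2=1$, and a pencil of rank two contains no $\beta$-point. A non-simple trope therefore contains at most one such pencil. If it contained one, the contact curve would have another component, a line through the vertex. By Lemma 3.3 that line would be a $\beta$-point on the pencil, which is impossible.

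So every component of the contact curve is a line $\ell$ with $j=m$. If one of them is of transversal type, Lemma 3.4 gives $r\ge2m$ and $b\ge2m^2$. Otherwise there are two lines with $r\ge m+1$, or one with $r\ge2m+1$. In either case $b\ge(m+1)(m+2)$.

On the other hand, Proposition 2.3(b) and Lemma 3.2(a) give
$$E\le\binom{n-1}2+\binom{n^*-1}2+\mu(\nu-6).$$
For $m\ge4$, the right side is less than $\frac12\beta^2+\mu\beta$, where $\beta=\mu^2/4$. This is impossible, since $b>\beta\ge2\mu+2$.

For $m=3$ we have $b\ge18$ and $a\ge6$, so $E\ge336$. The right side reaches $336$ only for $\{n,n^*\}=\{4,20\}$. But a plane quartic of class $9$ has one singular point rather than three, so this is impossible too.

The formula for $b$ now follows from Lemma 3.1(a). All the $N_x$ are nonnegative, and Lemma 3.2(a) applies. ∎

**Proposition 3.6.** *If $m=3$, then $a,b\ge9$.*

*Proof:* Since $\mu=9$ is odd, $\Gamma$ has a branch of even multiplicity, at a point $x$. Suppose $a\le8$. The lines of $X$ define a cover of degree $a$ of the plane of $\Gamma$. Let $a_L$ be its local degree at a line $L$ through $x$.

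A point of $R$ over a branch of multiplicity $e$ contributes $e$ to $a_L-1$. At an $\alpha$-point it contributes $e$ to $a_L$, by the Lê–Greuel formula. Indeed, the preimage of a general line through $x$ has a node there, by the computation in Lemma 0.1.

Hence $x$ is a double point, of type $A_{2k}$. No $\alpha$-point occurs, by Lemma 3.2(a). Let $j$ be the number of the three points of $R$ carried by $L$. If $L$ is not a $\beta$-point, then $a_L=2j+1$. The local monodromy is generated by two involutions whose product has order dividing $2k+1$. Therefore
$$2j+1\ \text{ divides }\ 2k+1.\tag{3.7}$$

Suppose $k=1$. We show that always $a_L\ge3j$, which gives $a\ge9$. Away from $\beta$-points this is (3.7). If the sheet lies along the $\beta$-point $L$, Lemma 3.4(a) gives $r=j+1$. Then $a_L\ge1+2j+(r-2)=3j$.

It remains to consider a general point $L$ of $D_\beta$. Its foci are distinct by Lemma 3.2(b). So $F_h=0$ consists of two smooth transversal curves, $D_\beta$ and a branch on which $y$ has order $2j$. Let $z_D(y)$ be the value of $F$ on $D_\beta$. Integrating $F_h$ shows that $F-z_D(y)$ has order $2j+2$ on the second curve. It is a function on the branch of $\Gamma$, so $j\le2$ and $a_L=2j+2\ge3j$.

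Suppose $k\ge2$. The sheet has type $(2,2)$, so its tangent plane varies. Take coordinates $(x,\tau)$ on $\Lambda$ with weights $2,1$. The two equations of the fibre of $Z$ have weight four and opposite initial forms. So its length is at least $4\cdot5/2=10$. By Lemma 2.2(c), the sheet must lie along a line.

The lines $L$ then have rank one. Rank two is excluded because $\Lambda$ is not immersed, and $D_\beta$ because the tangent plane turns about a fixed line. They move in non-null curves. Lemma 3.2(b) gives $k=2$, and (3.7) gives $j=2$ for each of them. This contradicts $m=3$. ∎

**Proposition 3.8.** *If $m=1$, then $D=0$. If $m=2$, put $\Psi=4d+2\nu-32$. Then $2\Delta\le\Psi$, and if $a,b\le9$ also $(2A-D)D\le\Psi$.*

*Proof:* Let $\mathfrak d$ be the discriminant divisor of $R\subset Y$ over $\Lambda$. It is zero for $m=1$. For $m=2$ it has degree $4b+2n-2\mu$ against $\eta$, so $\mathfrak d\cdot(\eta+\eta^*)=\Psi$. We compare $\mathfrak d$ with the image in $\Lambda$ of the pull-back of $D$ to $\tilde R$. The $(\eta+\eta^*)$-degree of this image is $(2A-D)D$. The curves dominating components of $D$ contribute at least $2\Delta$.

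*Curves dominating a component of $D$.* By duality, let $L$ be a general point of $D_\beta$. We show that it contributes at least two to $\mathfrak d$. Lemma 2.2(c) applies here, by Lemma 0.1.

If the foci are distinct, both equations of the fibre of $Z$ vanish doubly along the curve traced by the second flag. So $\tilde R\to\Lambda$ is ramified at both points over $L$.

If the foci coincide, only one point of $\Lambda$ lies over the focal flag. At a second point both equations would be singular, giving $m\ge4$. If $\tilde R$ has two points over $L$, then $R$ has two branches there and we are done.

Suppose that it has one point, with transversal parameter $\tau$. The equation $u$ of $D_\beta$ has order two in $\tau$. We have $F_h=u\rho$, where $\rho$ vanishes doubly at $L$ along $D_\beta$. Integrating gives $F-z_D(y)=O(\tau^6)$. Here $z=z_D(y)$ is the section of the developable swept by $D_\beta$, which contains $L$.

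If $\tilde R\to\Lambda$ were unramified, $L$ would have contact at least six with the sheet, against Lemma 3.2(b). So this map is ramified. The difference of the foci then has order at least three in $\tau$, since otherwise $x$ would be an immersion on $\tilde R$. Hence $\partial_\tau$ kills both $L$ and $\lambda$. So $R$ is singular, and again the contribution is at least two.

*Curves contracted to a point $\ell$ of $D_\beta$, when $m=2$ and $b\le9$.* Here $r\ge3$. Every branch of $\Gamma$ that occurs has $j=2$. This follows from Lemma 3.4(a) if $e'=1$, in which case $r=3$, and from Lemma 3.3 otherwise. If $r\ge5$, Lemma 3.4(b) gives $b\ge10$.

If $r=3$, the branch is of tangent type. It meets $D_\beta$ once, and it is ramified over $\Gamma$.

If $r=4$, the branch is of transversal type, and $F_4-\zeta(x)y^4$ is the square of a quadratic form in $f,h$. Suppose that this form has distinct roots. Then two branches meet in $Y$, contributing at least two to $\mathfrak d$. The third critical direction, that of $D_\beta$, is transversal to both, so the contribution of $D$ is two.

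Suppose instead that it has a double root. This is a triple critical direction. It does not depend on $x$, since the critical equation is quadratic in $x$. As $F_4$ is linear in $x$, it follows that $\zeta=0$, and that $g_4,k_4$ are multiples of one fourth power. Then $r'\ge3$ and $b\ge12$, which is excluded. ∎

## §4. Numerical classification.

**Proposition 4.1.** *If $m\ge3$, then $\Sigma$ or its dual is a smooth quartic.*

*Proof:* Assume $n\le n^*$, so that $n\le\mu$. Propositions 2.3(b) and 3.5 give
$$a(a-2)+b(b-2)\le P(n)+P(n^*),\qquad P(x)=\tfrac12x(x+2\mu-9)-\tfrac12\mu(\mu-3).\tag{4.2}$$

Let $n=4$, so that $a=2m$ and $\mu\in\{9,10,12\}$. Proposition 3.6 excludes $\mu=9$.

If $\mu=10$, then $b=16$ and (4.2) gives $n^*\ge21$. But $\Sigma$ has a double line. The general such quartic is the image of a plane blown up in nine points, with sections of genus two [8], so it has class $20$. The class cannot increase under specialization, a contradiction.

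If $\mu=12$, then $\Sigma$ is normal and $b=28$. Now (4.2) gives $n^*\ge36$. An isolated singular point lowers the class, so $\Sigma$ is smooth.

Let $n\ge5$. Then $a,b\ge2\mu-11$ and $b\ge\theta(n)$. Using $n^*\le\mu^2/n$ and expanding $P$ at $\mu$, we get
$$P(n)+P(n^*)\le2\mu^2-6\mu+(\mu-n)^2\Big(\frac{4\mu-9}{2n}+\frac12+\frac{\mu^2}{2n^2}\Big).$$
For $\mu\ge13$, the last term is at most $\frac12\theta(n)^2\le\frac12b^2$. So (4.2) gives $\frac32x^2-4x\le2\mu^2-6\mu$ for $x=2\mu-11$, which is false.

For $\mu\le12$, the following table lists $P(n)+P(\lfloor\mu^2/n\rfloor)$, with $\theta(n)$ in parentheses.

| $\mu$ | $n=5$ | $6$ | $7$ | $8$ | $9$ | $10$ | $11$ | $12$ |
|---|---|---|---|---|---|---|---|---|
| 9 | 181 (10) | 134 (9) | 112 (7) | 109 (4) | 108 (0) | | | |
| 10 | 280 (15) | 197 (14) | 168 (12) | 144 (9) | 141 (5) | 140 (0) | | |
| 11 | 401 (21) | 299 (20) | 237 (18) | 206 (15) | 180 (11) | 177 (6) | 176 (0) | |
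| 12 | 544 (28) | 423 (27) | 319 (25) | 281 (22) | 248 (18) | 220 (13) | 217 (7) | 216 (0) |

With $a,b\ge9$ for $\mu=9$, only the cases below satisfy (4.2). We exclude them by (0.3), using $AH\le2a+mn^*+b-\theta(n)$.

- $\mu=10$, $n\ge8$, and $\{a,b\}=\{9,9\}$ or $\{9,10\}$. Here $E\ge144$ and $\mathrm{cl}\le40+d-\theta(n)-\theta(n^*)\le63$. Also $\mathrm{cl}+2AH-3d\le122+2a\le142$.
- $\mu=10$, $n=5$, $b=15$, and $a=9$ or $10$. The Hodge inequality $\mathrm{cl}\le(AH)^2/d-E$ gives $\mathrm{cl}\le118$, whereas (0.3) requires $\mathrm{cl}\ge141$.
- $\mu=9$, $n=6$, $a=b=9$. The same two inequalities give $\mathrm{cl}\le36$ and $\mathrm{cl}\ge72$.
- $\mu=9$, $n=5$. If $(a,b)=(9,10)$, they give $\mathrm{cl}\le67$ and $\mathrm{cl}\ge81$. Otherwise $d\ge20$, $E\ge180$ and $AH\le70$, and they give $\mathrm{cl}\le65$ and $\mathrm{cl}\ge90$. ∎

**Proposition 4.3.** *If $m\le2$, then $m=2$ and $X$ is a conic bundle. Either its bidegree is $(5,5)$, or its bidegree is $(6,6)$, its base has genus two and all its fibres are smooth.*

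*Proof:* Put $u=MH$ and $v=M^2$. Both are nonnegative, $u$ is even, and $dv\le u^2$.

If $m=1$, then $D=0$ and $\nu\le16$. Proposition 2.3 gives $u+d=\nu/2\le8$ and $v=E+7-4u-4d$. The number $v$ is odd and $d\ge4$, so $dv\le u^2$ forces $d=4$ and $a=b=2$. Then $v<0$, which is impossible.

Let $m=2$. Put $q=E-2d$ and $\chi=\chi(\mathcal O_X)$. Proposition 2.3 and Noether's formula give
$$\Delta=v+4u+2d-q-16,\qquad HD=2(u+d-\nu),$$
$$K^2=v-2u+d,\qquad v=6\chi+\tfrac12q-d.$$
If $v>0$, Kawamata–Viehweg vanishing gives $h^0(K+M)=\chi+v-u/2$. So $u\le2v+2\chi$ in that case.

Suppose $n=4$, so $a=4$. The curve $\Gamma$ has two nodes or a tacnode, and Lemma 3.1(a) gives $b\le8$. Every line of $X$ meets $\Sigma$ only at its foci, so $M\equiv D_\beta$. Hence $2\delta^*=v+2u$, the number $v$ is even, and
$$\delta=3u-\tfrac32v+12\chi-16.$$
Since $\delta\le2$, we get $\delta=2$. As $v$ is even, $b\in\{4,5,8\}$, and $(u,v)$ is respectively
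$$(4-\chi,\,6\chi-4),\qquad(5-\chi,\,6\chi-2),\qquad(11-\chi,\,6\chi+10).$$
With $u$ even and $dv\le u^2$, only $(u,v,\chi)=(12,4,-1)$ remains. It violates $u\le2v+2\chi$.

So $n,n^*\ge5$, $a,b\ge5$ and $\nu\le17$. The inequalities $HD\le\Delta\le\Psi/2$ read
$$v+2u\ge q+16-2\nu,\qquad v+4u\le q+\nu.\tag{4.4}$$
They give $u\le16$ and $v\ge q-50$. If $a$ or $b$ were at least $10$, we would have $dv\ge15\cdot30>u^2$.

Thus $(2A-D)D\le\Psi$. Apply the Hodge index theorem to $H$ and $2A-D$, and then to $H$ and $D$. This gives
$$4q+96\le10\nu+4\nu^2/d,\qquad4\Delta-\Psi\le(HD)^2/d.\tag{4.5}$$
Up to duality, the first inequality leaves $(5,5)$, $(5,6)$, $(6,6)$ with $\nu\ge16$, and $(5,7)$ with $\nu=17$. In these cases $v-6\chi$ is $0,3,6,7$ respectively.

If $\chi\ge1$, then $dv\le u^2$ gives $v+4u\ge38,49,60,69$ respectively, against (4.4). So $\chi\le0$, and hence $K^2\le8\chi$. That is, $2u\ge v+d-8\chi$.

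For $v>0$, comparison with $u\le2v+2\chi$ leaves only $(6,6)$ with $v=6$ and $(5,7)$ with $v=7$. In both cases $u\in\{10,12\}$, by (4.4), and the second inequality in (4.5) fails.

So $v=0$. Then $X$ is a conic bundle, of bidegree $(5,5)$ with $\chi=0$ or $(6,6)$ with $\chi=-1$. In the latter case $u\in\{10,12\}$, and (4.5) excludes $u=12$. Thus $K^2=-8$, and there is no singular fibre. ∎

## §5. Octics enveloped by quadrics.

Write the quadrics of Theorem A(3) as $Q_t=x_0^2+q_t$, and put $O=(1:0:0:0)$. The hypothesis says that the $t_i$ are distinct and that the cubic $\prod(t-t_i)\det q_t$ has three simple roots, different from the $t_i$. At these roots $Q_t$ is a cone. At $t=t_i$ the dual quadric degenerates in the same simple way. The point $t=\infty$ plays no special role, since a change of parameter preserves the form of the family.

**Proposition 5.1.** *The lines on the quadrics $Q_t$ form a smooth congruence $X$ of bidegree $(6,6)$. Their envelope $\Sigma$ is an irreducible, non-ruled octic, and $X=\operatorname{Bit}(\Sigma)$.*

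*Proof:* The reguli form a $\mathbb P^1$-bundle over the double cover of the $t$-line branched at the six roots. Over $t_i$ the fibre consists of the tangents to the smooth conic in $x_i=0$ cut by the terms of $Q_t$ which are regular at $t_i$. Both $Q_t$ and its dual move in families of degree three, so the bidegree is $(6,6)$.

No line of the family passes through $O$. For $t,t'\ne t_i$, the difference $Q_t-Q_{t'}$ is a nondegenerate diagonal form in $x_1,x_2,x_3$. It vanishes only on lines through $O$. So different quadrics have no line in common. The same remark applied to $\partial_tQ_t$ shows that the map to $G$ is an immersion along smooth quadrics.

If a line over $t_1$ lay on $Q_{t'}$, a nondegenerate form in $x_2,x_3$ would be a square on it. Again it would pass through $O$. A line over both $t_1$ and $t_2$ would be $x_1=x_2=0$, which contains $O$. At a cone the family has the local form $xz-y^2=\tau^2w^2$, where $\tau$ is a parameter on the double cover. Its lines leave the vertex to first order, so the map is an immersion there. By duality the same holds over $t_i$. Hence $X$ is smooth.

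The equation $\partial_tQ_t=0$ is solved by $x_i=(t-t_i)u_i$ with $\sum u_i^2=0$. So the envelope is the image of the double cover $\Lambda'$ of $\mathbb P^1\times\{\sum u_i^2=0\}$ given by $x_0^2=-q_t(x)$. Its branch curve has bidegree $(2,4)$.

The tangent plane has coordinates $(x_0,\,qx+u)$. These never vanish together, because the roots of the cubic are simple. So both hyperplane classes are the pull-back of $\mathcal O(1,2)$, whose square is $8$.

We claim that the branch curve is reduced. It does not contain a fibre $t=t_i$. At a singular point with $t\ne t_i$, the nonzero covector $q_tx$ is proportional to $(u_i/(t-t_i))$ and kills $u$. So the point lies on $\sum u_i^2/(t-t_i)=0$, that is, on
$$t\sum t_iu_i^2+\sum t_jt_ku_i^2=0,\qquad\{i,j,k\}=\{1,2,3\}.$$
This curve is irreducible of bidegree $(1,4)$, so it cannot be a multiple component. The claim follows, and $\Lambda'$ is irreducible.

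The lines of $X$ are bitangent to $\Sigma$. If $\Lambda'\to\Sigma$ were not birational, a plane section would have class at most four, and could not have six bitangents. So $n=n^*=\mu=8$.

A ruling of $\Sigma$ would map isomorphically onto a fibre $u=\text{const}$. The cover would then split over all these fibres, against the claim. So $\Sigma$ is not ruled, and $m=2$ by Lemma 2.2(a). The two lines of $Q_t$ through a point account for both bitangents, so $X=\operatorname{Bit}(\Sigma)$. ∎

**Proposition 5.2.** *If $m=2$ and $X$ is smooth, then $\Sigma$ is as in Theorem A(3).*

*Proof:* By Proposition 4.3, $X$ is a conic bundle over a curve $B$. Both focal flags dominate $\Lambda$, so the general fibre is a regulus on a smooth quadric $Q_t$.

The derivative of $Q_t$ does not vanish on a line of the fibre, since $X$ is immersed there. It cuts the two foci on each such line. So $\Sigma$ is tangent to $Q_t$ along a reduced curve of type $(2,2)$, and the opposite regulus also consists of bitangents. These opposite conics move in $X$, so they have $M$-degree zero and are fibres too.

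This defines an involution of $B$, whose quotient parametrizes the quadrics. In particular $a$ and $b$ are even. So the bidegree is $(6,6)$, and both the family of quadrics and its dual have degree three.

All fibres are smooth conics, and the involution sends the plane of a fibre to its orthogonal. So the quadric degenerates exactly at the fixed points, where the fibre lies in an $\alpha$-plane or a $\beta$-plane.

In the first case the family has the local form $xz-y^2=\tau^{2k}w^2$, in coordinates depending on $\tau^2$. Since $X$ is immersed, $k=1$. So $\det Q_t$ has a simple zero. In the second case, by duality, $Q_t$ is a double plane and $\det Q_t$ has a triple zero.

Both determinants have degree $12$, so there are three fixed points of each kind. The quotient of $B$ is therefore rational. Lagrange interpolation at the three double planes gives
$$Q_t=Q_\infty+\sum x_i^2/(t-t_i),$$
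with $Q_\infty$ smooth for a suitable parameter.

Suppose that $Q_\infty$ vanishes at a common zero of $x_1,x_2,x_3$. Then all the $Q_t$ pass through that point with the same tangent plane. Each fibre contains a line of the corresponding pencil. This gives an injection of $B$ into $\mathbb P^1$, which is impossible.

So the $x_i$ are independent and $Q_\infty(O)\ne0$. Completing the square gives the stated form. The condition on the roots is the one found above. ∎

## §6. Bitangents to a ruled surface.

**Proposition 6.1.** *If $\Sigma$ is developable, $\operatorname{Bit}(\Sigma)$ is nonempty and smooth exactly in the cases of Theorem A(2).*

*Proof:* For a plane or a cone it is empty. Otherwise it is dual to the congruence of chords of the skew curve $\Sigma^*$, as in [1, Example 5.2]. For the two curves in the statement this is smooth; see [7] and [1, §2].

Suppose that the congruence of chords is smooth. The chords through a general $x\in\Sigma^*$ form the projection of $\Sigma^*$ from $x$, which lies in $\alpha(x)$. A singular point $L$ of this plane curve would be an $\alpha$-point. By Lemma 0.1 it would be the tangent line at $x$. It would then meet $\Sigma^*$ at another point, giving a second focus, which is absurd.

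So the projection is smooth. Hence $\Sigma^*$ is smooth, of some degree $e$ and genus $\frac12(e-2)(e-3)$. Castelnuovo's bound gives $e\le4$. ∎

**Proposition 6.2.** *If $\Sigma$ is ruled and not developable, $\operatorname{Bit}(\Sigma)$ is empty or singular.*

*Proof:* The rulings form a curve $C\subset G$ of degree $n$. Let $p$ be its genus and $\kappa$ the total ramification of its normalization. Lift it locally to $c(s)\in\mathbb C^6$, and let $\langle\,,\rangle$ be the Plücker form. The function $\langle c',c'\rangle$ is not identically zero, so $n+2p-2-\kappa\ge0$. A line touches $\Sigma$ on the ruling $c$ exactly when it is orthogonal to the tangent line $t_c$.

Suppose that $X=\operatorname{Bit}(\Sigma)$ is nonempty and smooth. Then $C$ spans at least a $\mathbb P^3$. As in §2, $X$ is not swept by pencils.

The bitangents touching a general ruling $c$ form a curve $N=N_c$, on the quadric cone $G\cap t_c^\perp$ with vertex $c$. At a general line $L$ touching $c$ and $\bar c$, the tangent plane of $X$ is $\langle L,c,\bar c\rangle^\perp$. So $c^\perp$ is tangent to $X$ along $N_c$. In particular, no point lies on all the $N_c$.

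*Step 1: the curves $N_c$.* If $C$ spanned a $\mathbb P^3$, each $N_c$ would consist of conics in planes through the line $\langle C\rangle^\perp$. These would have a common point. So $C$ spans at least a $\mathbb P^4$.

For general $c,\bar c$, the line $t_c^\perp\cap t_{\bar c}^\perp$ meets $G$ in finitely many points. Not all of them are the point $\langle C\rangle^\perp$, because the projection of $C$ from that point is not a plane curve. The moving points sweep out $X$, so $k=N^2$ is $1$ or $2$. The divisors $N'_c=(c^\perp\cap X)-2N_c$ have no fixed component, so $N'=H-2N$ is nef.

Let $N$ meet a general generator of its cone in $m$ points besides the vertex, and let $v$ be its multiplicity at the vertex. The hyperplane $c^\perp$ has contact only two with $C$ at $c$. So if $c\in X$, its two rulings are distinct, and the general $N_c$ is smooth at $c$. Thus $v\le1$. The genus formula on the cone and adjunction on $X$ give
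$$HN=2m+v,\qquad(K+2H)N=2m^2+2mv-k.\tag{6.3}$$

Put $f(s,t)=\langle c(s),c(t)\rangle$. Call $\bar c\ne c$ a *partner* of $c$ if $f(s,\cdot)$ has a zero of order $j\ge2$ there, and put $w=\sum(j-1)$.

A general pencil of tangent lines at a point of $c$ cuts a $g^1_{n-2}$ on $C$. Its ramification consists of $m$ bitangents, $w$ points from the line $c$ itself, and $\kappa$ points from the singular branches of $C$. There is no more at $c$, as $\Sigma$ is not a quadric. There is no more at a singular branch with tangent $t$, as $G\cap t^\perp$ has no focus at a general point of $\Sigma$. By Hurwitz,
$$m+w=2n+2p-6-\kappa\ge n-4.\tag{6.4}$$

*Step 2: a local count.* On the normalization of $N$, the second ruling $\bar c$ defines a map of degree $k$ onto $C$. Let $T$ be the number of zeros of $L\wedge c\wedge\bar c$. The annihilator of the tangent planes of $X$ has determinant $-A$, so
$$(K+2H)N=kn-T.$$
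There is a zero where $\bar c=c$. We claim that a point of ramification index $i$ over a partner of order $j$ is a zero of order $i(j-1)$.

Work in $L^\perp/L$, where a null vector is a tensor of rank one. Suppose first that $L\ne c,\bar c$. Write
$$c=e_1\otimes f_1,\qquad\bar c\sim(e_1+\epsilon_1e_2)\otimes(f_1+\epsilon_2f_2).$$
Then $\epsilon_1\epsilon_2$ has the order $ij$ of $f$. The vector $c'$ is orthogonal to $c$ and is not null. So $f_s=\langle c',\bar c\rangle$ is a combination of $\epsilon_1$ and $\epsilon_2$ with unit coefficients, and it has order $i(j-1)\ge ij/2$. Hence both $\epsilon_1$ and $\epsilon_2$ have order $ij/2$, which is the order of our zero.

If $j>2$, the leading terms cancel in $f_s$, and likewise in $f_t$. Then $c'$ and $\bar c'$ are proportional modulo $L$ and $c$ at the point. This gives $f_{st}\ne0$, against $j>2$. So $j=2$, and the claim holds.

If $L=c$, divide the class of $c$ in $L^\perp/L$ by the local parameter. It vanishes simply, since $X$ is smooth. The same argument shows that $\epsilon_1$ and $\epsilon_2$ have order $(ij-1)/2$, so $j\ge3$. Cancellation in the second combination is again impossible, which gives $i(j-1)-1\le(ij-1)/2$. Thus $i=1$, $j=3$, and the zero has order two. The case $L=\bar c$ is symmetric.

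Hence $T\ge kw+1$. With (6.3) and (6.4) we get
$$2m^2+2mv\le k(m+5)-1.$$
So $m=1$, or $m=k=2$.

*Step 3: the remaining cases.* Suppose $N'\ne0$. Then $X$ is not a Veronese surface, so $M$ is nef.

If $m=1$, then $MN=v-k$. So $v=k=1$ and $M\equiv0$. The inequality $N'^2\ge0$ gives $d\ge8$. But (0.2) reads $a^2+b^2=5d-12$, which forces $d\le6$.

If $m=k=2$, then $N'^2\ge0$ and the Hodge index theorem give $8+4v\le d\le(4+v)^2/2$. For $v=0$ this forces $N'=0$. For $v=1$ it gives $d=12$, $N'^2=0$, $HN'=2$ and $NN'=1$. So the $N'_c$ are the fibres of a conic bundle. Its base has genus $p_a(N)=2$ and is dominated by $C$, so $p\ge2$. But $N$ is birational to a double cover of $C$, so $p_a(N)\ge3$, a contradiction.

Therefore $N'=0$. A general bitangent then meets no third ruling, so $C$ is a rational normal quartic. Write $f=(s-t)^2\phi(s,t)$, with $\phi$ symmetric of bidegree $(2,2)$. If $w>0$, then $f$ is the square of a skew form and has rank three. This is impossible on a hyperplane of $\mathbb P^5$. So $w=0$ and $m=2$, and $a,b\ge4$ as in Proposition 2.3(c).

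The lines whose orthogonal hyperplane cuts a square on $C$ form the intersection of $G$ with a cone $W$ over a projected Veronese surface. This intersection has degree eight, so it equals $X$ as a cycle.

Choose $s$ such that $\phi(s,\cdot)$ is a square. Then $c(s)\in W$. Either it is the vertex of $W$, or the tangent space of $W$ there lies in $c(s)^\perp$, which is the tangent space of $G$. In both cases $X$ has multiplicity at least two at $c(s)$, a contradiction. ∎

*Proof of Theorem A:* Ruled surfaces are covered by Propositions 6.1 and 6.2. For a non-ruled surface, Propositions 4.1, 4.3 and 5.2 leave the smooth quartics, their duals and the octics. The bitangents of a smooth quartic form a smooth congruence exactly when it contains no line ([14], [1]), and the dual case follows. Proposition 5.1 shows that every octic in the statement occurs. ∎

**Remark:** In [1] the $\beta$-planes are counted as components of the congruence of bitangents. None of the surfaces in Theorem A has such a component, and a $\beta$-plane meets every other one. So that convention only adds the trivial case in which the whole family is a single $\beta$-plane.
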